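\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\cA{\mathscr{A}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cT{\mathscr{T}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ot{\otimes}
\def\eps{\varepsilon}

\begin{document}
\title{Multiplicative Maps on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous multiplicative map from a unital $C^*$-algebra without finite-dimensional representations into a Banach algebra is a polynomial, and that this property characterizes such algebras. Neither surjectivity nor compatibility with the involution is assumed. For maps into $C^*$-algebras, continuity can be omitted at the price of a degenerate summand, as in the theorem of Jodeit and Lam on matrices. We also answer Hochwald's question on spectrum preserving multiplicative maps for unital $C^*$-algebras. All such maps are linear if and only if the algebra is properly infinite. All continuous ones are linear if and only if it has no characters, and in general the continuous ones are given by an explicit formula.
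\end{abstract}
\maketitle

\section{Introduction}

How much of the additive structure of an operator algebra is respected by a map which is only known to respect products? For bijections the answer is often ``all of it'', by a theorem of Martindale \cite{Mar}. Without surjectivity, tensor powers and determinants show that the answer must be different. For matrices it was found by Jodeit and Lam \cite{JL}: a multiplicative selfmap of $M_n(\C)$ is either constant on the singular matrices, or it comes from the identity map or the cofactor map by way of a field endomorphism and a similarity. Hochwald \cite{Hoch} showed that the spectrum preserving ones are inner automorphisms, and he asked what happens in operator algebras.

In infinite dimensions the problem was taken up by Moln\'ar. For separable $H$, he determined in \cite{Mol1} the continuous multiplicative selfmaps of $B(H)$ which preserve rank or corank. He also proved that a continuous multiplicative selfmap is linear if it preserves adjoints and does not increase spectra. In \cite{Mol2} he treated the adjoint preserving multiplicative selfmaps which are uniformly continuous on commutative $C^*$-subalgebras. That paper ends with two problems: to remove the continuity assumption, and to replace $B(H)$ by more general algebras, such as von Neumann algebras. The results we know of for general $C^*$-algebras need other strong hypotheses. Belti\c t\u a and Neeb \cite{BN1,BN2}, building on \cite{AC,Arv,HN}, describe by symmetric tensor powers the multiplicative maps which are analytic and preserve adjoints. Brits, Mabrouk and Tour\'e \cite{BMT} prove that continuous spectrum non-increasing multiplicative maps are linear when they are scalar valued. Mori and Oi \cite{MO} treat surjections which preserve the spectra of products.

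Here we address both of Moln\'ar's problems, as well as Hochwald's question. Our structure theorems hold for all unital $C^*$-algebras without finite-dimensional representations. This class contains the infinite-dimensional simple unital $C^*$-algebras and the von Neumann algebras with no finite type I summand. Its members may be stably finite and may have no nontrivial projections, so the Gleason type theorems used in \cite{Mol1,Mol2} are not available. We show instead that $a\mapsto\phi(ab)$ is a polynomial whenever $b$ has a large annihilator. An interpolation formula then assembles these pieces into a direct summand of $\phi$.

Some of the ingredients are familiar. Recovering addition from elementary matrices goes back at least to \cite{JL}, and the link between unipotence and polynomiality is known from the theory of polynomial functors; compare \cite{DTV}. We twice use a gliding hump in the manner of Bade and Curtis \cite{BC}. The Hilbert space estimate in Lemma~\ref{L:local} is a bound for the Rademacher projection, as in the theory of $K$-convexity \cite{Pis}.

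Our conventions are as follows. Throughout, $\cA$ is a nonzero unital $C^*$-algebra and $\cB$ is a complex Banach algebra. Continuity refers to the norms, and scalars are identified with multiples of the identity. A map $\phi:\cA\to\cB$ is \emph{multiplicative} if $\phi(ab)=\phi(a)\phi(b)$ for all $a,b$. It is \emph{spectrum non-increasing} if $\cB$ is unital and $\sigma(\phi(a))\subset\sigma(a)$ for all $a$, and \emph{spectrum preserving} if equality holds. Two maps are \emph{orthogonal} if their ranges annihilate each other from both sides.

Ideals are two-sided and need not be closed. Maximal ideals of $\cA$ are closed and prime. Representations are nonzero, so $\cA$ has no finite-dimensional representations exactly when $\cA/J$ is infinite-dimensional for every maximal ideal $J$. The algebra is \emph{properly infinite} if it contains isometries $v_1,v_2$ with $v_2^*v_1=0$. For $\cT\subset\cA$ we write $\cA\cT\cA$ for the set of products $xby$ with $x,y\in\cA$ and $b\in\cT$; no sums are taken.

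A subset of $\cA$ is \emph{full} if it lies in no proper ideal. We call $b$ a \emph{full zero divisor} if its left annihilator $\{c:cb=0\}$ or its right annihilator is full. A map is \emph{degenerate} if it vanishes at every full zero divisor. In a simple algebra these elements are just the zero divisors, including $0$. In $M_n(\C)$ they are the singular matrices, so the terminology agrees with \cite{JL}.

A \emph{polynomial of degree at most $d$} is a map $F:\cA\to\cB$ of the form $F(a)=\sum_{k=0}^dF_k(a,\dots,a)$, where $F_k:\cA^k\to\cB$ is symmetric and additive in each variable. Put $\Delta_uF(a)=F(a+u)-F(a)$. We use two classical facts \cite{MaOr,Djo}. First, $F$ is a polynomial of degree at most $d$ if and only if $\Delta_u^{d+1}F=0$ for every $u$. Second, if a polynomial is bounded near $0$, then the $F_k$ are bounded and real multilinear, so it is continuous.

\section{Statement of the results}

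Let $\overline{\cA}$ be the conjugate algebra of $\cA$. In the projective tensor product of $p$ copies of $\cA$ and $q$ copies of $\overline{\cA}$, let $S^{p,q}(\cA)$ be the closed linear span of the tensors $a^{\ot p}\ot\bar a^{\ot q}$. This is a Banach algebra, and $S^{0,0}(\cA)=\C$. Pairwise orthogonal bounded linear homomorphisms $\theta_{p,q}:S^{p,q}(\cA)\to\cB$ define a continuous multiplicative polynomial
\begin{equation}\label{E:poly}
P(a)=\sum_{p+q\le d}\theta_{p,q}\bigl(a^{\ot p}\ot\bar a^{\ot q}\bigr)\qquad(a\in\cA).
\end{equation}
The first theorem says that these maps and the degenerate ones account for everything. In cases (a) and (c) no continuity of any kind is assumed.

\begin{theorem}\label{T:split}
Suppose that $\cA$ has no finite-dimensional representations. Let $\phi:\cA\to\cB$ be multiplicative, and assume one of the following:
\begin{itemize}
\item[(a)] $\cB$ is a $C^*$-algebra;
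\item[(b)] $\phi(1+th)\to\phi(1)$ as $t\downarrow0$, for each self-adjoint $h\in\cA$;
\item[(c)] $\phi$ is spectrum non-increasing.
\end{itemize}
Then there is a unique decomposition $\phi=P+\phi_0$, where $P$ has the form \eqref{E:poly} and $\phi_0$ is a degenerate multiplicative map orthogonal to $P$. If $\cA$ is properly infinite, then $\phi_0=0$.
\end{theorem}

\begin{remark}
For example, every multiplicative map from a $\mathrm{II}_1$ factor or an irrational rotation algebra into $B(H)$ agrees on all zero divisors with a map of the form \eqref{E:poly}. The summand $\phi_0$ does occur: the Fuglede--Kadison determinant \cite{FK} of a $\mathrm{II}_1$ factor is degenerate. If $\cA$ is finite, every homomorphism of its invertible group becomes a degenerate multiplicative map when extended by zero. We make no attempt to classify these. Some assumption such as (a), (b) or (c) is needed, because the canonical map of $\cA$ into the $\ell^1$-algebra of the semigroup $(\cA,\cdot)$ is discontinuous on every line.
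\end{remark}

Our main result is that continuity excludes the degenerate summand.

\begin{theorem}\label{T:cont}
The following are equivalent.
\begin{itemize}
\item[(i)] $\cA$ has no finite-dimensional representations.
\item[(ii)] Every multiplicative map from $\cA$ into a Banach algebra which is continuous on each commutative $C^*$-subalgebra has the form \eqref{E:poly}.
\item[(iii)] Every continuous multiplicative function $\cA\to\C$ is a polynomial.
\end{itemize}
\end{theorem}

\begin{remark}
If $\phi$ has the form \eqref{E:poly}, then $\phi(\lambda)=\sum\lambda^p\bar\lambda^q\theta_{p,q}(1)$, where the $\theta_{p,q}(1)$ are orthogonal idempotents. So a single value decides whether $\phi$ is additive: this happens exactly when $\sigma(\phi(2))\subset\{0,2\}$. Likewise, $\phi$ is complex linear exactly when $\sigma(\phi(2i))\subset\{0,2i\}$. If $\phi(0)=0$ and $\phi$ is uniformly continuous on the scalars, only terms with $p+q=1$ survive. Thus the additivity theorem of \cite{Mol2} holds for every algebra in (i), with no assumption on adjoints.
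\end{remark}

We turn to Hochwald's question, first without continuity.

\begin{theorem}\label{T:spec}
{\rm (i)} If $\cA$ has no characters, then every spectrum non-increasing multiplicative map on $\cA$ is the sum of a ring homomorphism $\theta$ and a degenerate multiplicative map orthogonal to $\theta$. If $\cA$ has no finite-dimensional representations, then $\theta$ is bounded and complex linear.

{\rm (ii)} All spectrum preserving multiplicative maps from $\cA$ into unital Banach algebras are linear if and only if $\cA$ is properly infinite.
\end{theorem}

The continuous maps can be described with no restriction on $\cA$. For $k\ge0$ put
\[
\ell_k(a)=a(\log|a|)^k=\lim_{\eps\downarrow0}a\bigl(\log(|a|+\eps)\bigr)^k .
\]
The limit exists in norm, uniformly on bounded sets, because $\|ag(|a|)\|=\||a|g(|a|)\|$ for every continuous function $g$.

\begin{theorem}\label{T:speccont}
Let $\cB$ be unital. A map $\phi:\cA\to\cB$ is continuous, multiplicative and spectrum non-increasing if and only if
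\begin{equation}\label{E:log}
\phi(a)=\sum_{k=0}^\infty\frac{N^k}{k!}\,\theta(\ell_k(a))\qquad(a\in\cA),
\end{equation}
where $\theta:\cA\to\cB$ is a bounded unital linear homomorphism, and $N\in\cB$ is a quasinilpotent element which commutes with $\theta(\cA)$ and satisfies $N\theta(ab-ba)=0$ for all $a,b\in\cA$.

In particular, all continuous spectrum preserving multiplicative maps from $\cA$ into unital Banach algebras are linear if and only if $\cA$ has no characters.
\end{theorem}

\begin{remark}
Formula \eqref{E:log} gives $\phi(e^t)=e^{t(1+N)}$ for real $t$. If $\cB$ is a $C^*$-algebra and $\phi$ preserves adjoints, then $N$ is self-adjoint and hence zero. So the linearity assertion of \cite[Theorem 4]{Mol1} holds on every unital $C^*$-algebra. For $\cB=\C$ we recover the theorem of \cite{BMT}.
\end{remark}

\section{Proofs}

We begin with two auxiliary facts.

\begin{lemma}\label{L:unip}
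Let $U$ be an invertible element of a unital Banach algebra which is similar to $U^n$ for every $n\ge1$. If $-1\notin\sigma(U)$, then $U-1$ is nilpotent.
\end{lemma}

\begin{proof}
Each power map $\lambda\mapsto\lambda^n$ takes $\sigma(U)$ onto itself. As $\sigma(U)$ is compact and misses $0$, it lies in the unit circle, and it contains the closed subgroup generated by each of its points. It misses an arc, so these subgroups are finite and of bounded order. Hence some power map takes $\sigma(U)$ to $\{1\}$, and $\sigma(U)=\{1\}$. Let $Z=\log U$. If $GUG^{-1}=U^2$, then $GZG^{-1}=2Z$. Thus $2^k\|Z^k\|\le\|G\|\|G^{-1}\|\|Z^k\|$ for all $k$. So $Z$ is nilpotent, and so is $U-1=e^Z-1$.
\end{proof}

\begin{lemma}\label{L:glimm}
Suppose that $\cA$ has no finite-dimensional representations. Let $J_1,\dots,J_d$ be maximal ideals, and let $\cD$ be a hereditary $C^*$-subalgebra contained in none of them. Then there is $h\in\cD$ with $0\le h\le1$ and $\sigma(h+J_i)=[0,1]$ for every $i$. In particular, $C^*(1,h)\cong C[0,1]$ has zero intersection with each $J_i$.
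\end{lemma}

\begin{proof}
We may assume that the $J_i$ are distinct. Then $\cA$ maps onto $\bigoplus_i\cA/J_i$. The image of $\cD$ is hereditary, so it is a direct sum of nonzero hereditary subalgebras $\cD_i\subset\cA/J_i$. An infinite-dimensional simple unital $C^*$-algebra has no nonzero hereditary subalgebra of type I. By Glimm's theorem \cite[Section 6.7]{Ped}, each $\cD_i$ therefore has a $C^*$-subalgebra which maps onto the CAR algebra. Hence $\cD_i$ contains a positive contraction with spectrum $[0,1]$. Lift the sum of these elements to a positive contraction in $\cD$.
\end{proof}

Let $\phi:\cA\to\cB$ be a nonzero multiplicative map. Replacing $\cB$ by $\phi(1)\cB\phi(1)$, we assume from now on that $\phi(1)=1$. In case (c) this changes nothing, since the idempotents $\phi(1)$ and $\phi(0)$ must then be $1$ and $0$. Of (a) we use only that $\cB$ is a closed algebra of operators on a Hilbert space $H$, and this property survives the replacement. Fix an integer $d\ge1$ such that the spectral radius of $\phi(2)$ is less than $2^{d+1}$. In case (c) we take $d=1$.

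For $b\in\cA$ put $F_b(a)=\phi(ab)$ and
\[
I_b=\{u\in\cA:\text{ for all }x,y\in\cA\text{ there is }m\text{ with }\Delta_{xuy}^mF_b=0\}.
\]
The difference operators commute and $\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v$. Therefore $I_b$ is an ideal.

\begin{lemma}\label{L:degree}
If $I_b=\cA$, then $F_b$ is a polynomial of degree at most $d$.
\end{lemma}

\begin{proof}
Let $a,u\in\cA$. Some powers of $\Delta_a$ and of $\Delta_u$ annihilate $F_b$. So $p(i,j)=F_b(ia+ju)$ is an ordinary polynomial on $\Z^2$ with coefficients in $\cB$. Since $p(2i,2j)=\phi(2)p(i,j)$, the coefficient $w$ of a monomial of total degree $k$ satisfies $\phi(2)w=2^kw$. Hence $w=0$ for $k>d$, and $\Delta_u^{d+1}F_b(a)=0$.
\end{proof}

\begin{lemma}\label{L:local}
Assume {\rm(b)} or {\rm(c)}, or else assume {\rm(a)} and that $\cA$ has no finite-dimensional representations. If a maximal ideal $J$ does not contain the left annihilator of $b$, then it does not contain $I_b$. Consequently, $F_b$ is a polynomial of degree at most $d$ whenever the left annihilator of $b$ is full.
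\end{lemma}

\begin{proof}
The last assertion follows from the first and Lemma~\ref{L:degree}. To prove the first, choose a positive $c\notin J$ with $cb=0$.

\smallskip
\emph{Cases {\rm(b)} and {\rm(c)}.} By functional calculus there are positive contractions $e,k,f\in C^*(1,c)$ with
\[
e\notin J,\qquad ke=e,\qquad fk=0,\qquad fb=b.
\]
Indeed, take for $e$ and $k$ bump functions at a nonzero point of $\sigma(c+J)$, and for $f$ a bump function with $f(0)=1$. Note that $fe=0$ and $kb=0$.

Let $x,y\in\cA$, and put $z=eyf$ and $U=\phi(1+z)$. Then $kz=z$, $zk=0$ and $z^2=0$, so
\[
(1+tk)(1+z)(1+tk)^{-1}=1+(1+t)z\qquad(t>-1).
\]
Thus $U$ is similar to $\phi(1+tz)$ for every $t>0$, and in particular to each $U^n$. In case (c) we have $\sigma(U)=\{1\}$. The same is true in case (b), because
\[
\phi(1+tz)=\phi(1+tk)\,U\,\phi(1+tk)^{-1}U^{-1}\longrightarrow1\qquad(t\downarrow0).
\]
By Lemma~\ref{L:unip}, $(U-1)^m=0$ for some $m$. For all $a\in\cA$ and $j\in\Z$,
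\[
(af+xk)(1+jz)b=(a+jxey)b,
\]
and so $F_b(a+jxey)=\phi(af+xk)U^j\phi(b)$. Hence $\Delta_{xey}^mF_b=0$. This proves that $e\in I_b$.

\smallskip
\emph{Case {\rm(a)}.} We first find a set on which $\phi$ is bounded. Take $h\in\overline{c\cA c}$ as in Lemma~\ref{L:glimm} for the ideal $J$. Then $hb=0$. In $C^*(1,h)\cong C[0,1]$ choose positive contractions $f,f',k_1,k_2,\dots$ such that $f(0)=1$ and $f'f=f$, the functions $f',k_1,k_2,\dots$ are pairwise orthogonal, and each $k_l$ equals $1$ on some nonempty open interval. Then $fb=b$ and $k_lb=0$. Let $R_l=\{x\in\cA:k_lx=x\}$. We claim that there are $l$ and $M\ge1$ with
\begin{equation}\label{E:bound}
\|\phi(f+x)\|\le M\qquad(x\in R_l,\ \|x\|\le2).
\end{equation}
Suppose not. Since $(1+tk_l)(f+x)=f+(1+t)x$ for $x\in R_l$, the map $x\mapsto\phi(f+x)$ is then unbounded on every neighbourhood of $0$ in every $R_l$. Choose $x_l\in R_l$ with $\|x_l\|\le2^{-l}$ and $\|\phi(f+x_l)\|>l\|\phi(f'+k_l)\|$. The element $a=f+\sum_lx_l$ satisfies $(f'+k_l)a=f+x_l$. So $\|\phi(a)\|>l$ for all $l$, which is absurd.

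Fix $l$ and $M$ as in \eqref{E:bound}, and an integer $n>M^6$. We next construct a positive $e\notin J$ and contractions $v_0,\dots,v_n\in R_l$ with
\begin{equation}\label{E:copies}
v_i^*v_j=0\quad(i\ne j),\qquad v_i^*v_ie=e.
\end{equation}
Take pairwise orthogonal nonzero positive functions $c_0,\dots,c_n\in C^*(1,h)\cap R_l$. None of them is in the prime ideal $J$, so some product $u=c_0a_1c_1\cdots a_nc_n$ is not in $J$. Choose $\eps>0$ with $e=(u^*u-2\eps)_+\notin J$. For each $i$ we have $u^*u\le y_i^*c_i^2y_i$ with a suitable $y_i\in\cA$. Recall that $0\le p\le q$ implies $(p-\eps)_+=r^*qr$ for some $r$ \cite[Section 2]{KR}. Hence $(u^*u-\eps)_+=w_i^*w_i$ with $w_i\in c_i\cA$. The elements $v_i=w_i\max(w_i^*w_i,\eps)^{-1/2}$ have the required properties. They also satisfy $fv_i=0$ and $v_i^*b=0$.

We show that $e\in I_b$. Consider a product $xey$. Moving a scalar from $y$ to $x$, we may assume that $\|ey\|\le(n+1)^{-1/2}$. For $t=(t_0,\dots,t_n)\in\R^{n+1}$ and an affine map $\alpha(t)=Tt+\tau$ of $\R^{n+1}$, put
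\[
b(t)=b+\sum_it_iv_ieyb,\qquad
g_\alpha=f+\sum_{i,j}T_{ij}v_iv_j^*+\sum_i\tau_iv_ieyf .
\]
Then $g_\alpha b(t)=b(\alpha(t))$ by \eqref{E:copies}. Moreover, $g_\alpha-f\in R_l$. Since the row $(v_0,\dots,v_n)$ is a contraction,
\begin{equation}\label{E:norm}
\|g_\alpha-f\|\le\|T\|+\max_i|\tau_i|,
\end{equation}
where $\|T\|$ is the Euclidean operator norm.

Let $H_1\subset H$ be the closed span of the ranges of all operators $\phi(b(t))$. Define $H_0\subset H_1$ in the same way, using only the points $(t_0,0,\dots,0)$. The restrictions $\rho(\alpha)=\phi(g_\alpha)|_{H_1}$ satisfy $\rho(\alpha)\phi(b(t))=\phi(b(\alpha(t)))$. So they form a unital representation of the semigroup of affine maps on $H_1$. The maps $t\mapsto\lambda t+(\mu,0,\dots,0)$ leave $H_0$ invariant. Let $U\in B(H_0)$ be the operator given by $\lambda=\mu=1$. It is invertible, and conjugation by dilations shows that it is similar to each of its positive powers.

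For $1\le i\le n$ let $\alpha_i$ be the reflection which replaces $t_i$ by $1-t_i$, and let $\beta_i(t)=(t_0+t_i,0,\dots,0)$. The $\alpha_i$ generate a group $\Gamma\cong(\Z/2\Z)^n$. By \eqref{E:bound} and \eqref{E:norm}, the operators $\rho(\gamma)$, $\gamma\in\Gamma$, and $\rho(\beta_i)$ have norm at most $M$. Let $\chi_i$ be the character of $\Gamma$ which is $-1$ at $\alpha_i$ and $1$ at the other generators, and put
\[
\Pi_i=2^{-n}\sum_{\gamma\in\Gamma}\chi_i(\gamma)\rho(\gamma).
\]
Averaging the inner product of $H_1$ over $\Gamma$ changes norms by a factor between $M^{-1}$ and $M$, and it turns the $\Pi_i$ into pairwise orthogonal projections. Hence $\sum_i\|\Pi_i\xi\|^2\le M^4\|\xi\|^2$ for $\xi\in H_1$.

Now $\beta_i\gamma$ fixes $(t_0,0,\dots,0)$ if $\chi_i(\gamma)=1$, and sends it to $(t_0+1,0,\dots,0)$ otherwise. Therefore $\rho(\beta_i)\Pi_i\xi=\frac12(1-U)\xi$ for all $\xi\in H_0$ and all $i$. It follows that
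\[
n\|(1-U)\xi\|^2\le4M^6\|\xi\|^2\qquad(\xi\in H_0).
\]
Thus $\|1-U\|<2$, and Lemma~\ref{L:unip} gives $(U-1)^m=0$ for some $m$. Finally, for $a\in\cA$ and $j\in\Z$ we have $(af+xv_0^*)\,b(j,0,\dots,0)=(a+jxey)b$, so that
\[
F_b(a+jxey)=\phi(af+xv_0^*)U^j\phi(b).
\]
Hence $\Delta^m_{xey}F_b=0$, as required.
\end{proof}

The next lemma is the interpolation formula mentioned in the introduction. It does not involve $\phi$, and it holds for every integer $d\ge1$.

\begin{lemma}\label{L:interp}
Let $\cT\subset\cA$. Suppose that for any maximal ideals $J_1,\dots,J_d$, not necessarily distinct, there are pairwise orthogonal positive elements $e_i\notin J_i$ with $e_1+\dots+e_d\in\cT$. Then there are $s_1,\dots,s_n\in\cA\cT\cA$ and $\lambda_1,\dots,\lambda_n\in\Q$ such that
\begin{equation}\label{E:interp}
F(1)=\sum_j\lambda_jF(s_j)
\end{equation}
for every polynomial $F$ on $\cA$ of degree at most $d$.
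\end{lemma}

\begin{proof}
Fix $1\le k\le d$, and let $R$ be the $k$th tensor power of the ring $\cA$ over $\Q$. Consider the tensors $e_1^3\ot\dots\ot e_k^3$, where $e_1,\dots,e_d$ are pairwise orthogonal positive elements with sum in $\cT$. We claim that they generate $R$ as an ideal.

Otherwise they all vanish in some simple unital quotient $Q$ of $R$. The tensor factors give unital homomorphisms $\rho_i:\cA\to Q$ whose ranges commute with one another and generate $Q$. Choose maximal ideals $J_i\supset\ker\rho_i$ for $i\le k$, choose $J_{k+1},\dots,J_d$ arbitrarily, and take the corresponding $e_i$. The elements $\rho_i(e_i^3)$, $i\le k$, are nonzero and their product is zero. So for some $j$ the element $w=\prod_{i<j}\rho_i(e_i^3)$ is nonzero, while $w\rho_j(e_j^3)=0$. Now $w$ commutes with $\rho_j(\cA)$, and $\rho_j(e_j^3)$ commutes with the other ranges. Hence $wQ\rho_j(e_j^3)=0$, which is impossible in a simple unital ring. This proves the claim.

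Thus $1\ot\dots\ot1$ is a finite sum of tensors $u_1\ot\dots\ot u_k$ with $u_i=x_ie_i^3y_i$, and $F_k(1,\dots,1)$ is the sum of the corresponding values $F_k(u_1,\dots,u_k)$. By polarization,
\[
k!\,F_k(u_1,\dots,u_k)=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}F_k(u_S,\dots,u_S),
\]
where
\[
u_S=\sum_{i\in S}u_i=\Bigl(\sum_{i\in S}x_ie_i\Bigr)(e_1+\dots+e_d)\Bigl(\sum_{i\in S}e_iy_i\Bigr)\in\cA\cT\cA .
\]
Finally, $F_k(s,\dots,s)$ is a rational linear combination of $F(0),F(s),\dots,F(ds)$, with coefficients depending only on $k$ and $d$. Since $F_0=F(0)$ and $\cA\cT\cA$ is closed under multiplication by scalars, summing over $k$ gives \eqref{E:interp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:split}]
Let $\cT$ be the set of positive full zero divisors $b$ for which $F_b$ is bounded near $0$. Both annihilators of such an element are full, since they are adjoint to each other. We check the hypothesis of Lemma~\ref{L:interp}.

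Given $J_1,\dots,J_d$, take $h$ as in Lemma~\ref{L:glimm} with $\cD=\cA$. Choose pairwise orthogonal nonzero positive functions $g$ and $g_{l,i}$ in $C^*(1,h)$, where $l\ge1$ and $1\le i\le d$. As $J_i$ is prime, there is $w_{l,i}\in g\cA g_{l,i}$ with $\|w_{l,i}+J_i\|>1$. Put
\begin{equation}\label{E:bl}
x_l=\sum_iw_{l,i}^*w_{l,i},\qquad b_l=(x_l-1)_+=\sum_i(w_{l,i}^*w_{l,i}-1)_+ .
\end{equation}
The last summands are pairwise orthogonal, and the $i$th is not in $J_i$. Both $g$ and $(1-x_l)_+$ annihilate $b_l$. A maximal ideal containing $g$ contains $x_l$, so it cannot contain $(1-x_l)_+$. Hence $b_l$ is a full zero divisor.

Suppose that no $F_{b_l}$ is bounded near $0$. Choose $a_l$ with $\|a_lb_l^{1/2}\|\le2^{-l}$ and $\|\phi(a_lb_l)\|>l\|\phi(b_l^{1/2})\|$, and put $a=\sum_la_lb_l^{1/2}$. The $b_l$ are pairwise orthogonal, so $ab_l^{1/2}=a_lb_l$. This gives $\|\phi(a)\|>l$ for all $l$, a contradiction. Thus some $b_l$ belongs to $\cT$.

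Now take $s_j$ and $\lambda_j$ from Lemma~\ref{L:interp}, and put
\[
E=\sum_j\lambda_j\phi(s_j).
\]
If the left annihilator of $b$ is full, then Lemma~\ref{L:local} allows us to apply \eqref{E:interp} to $F_b$, and we get $E\phi(b)=\phi(b)$. If $s=xby$ with $b\in\cT$, then $F_s(a)=F_b(ax)\phi(y)$ is a continuous polynomial of degree at most $d$. So $E\phi(s)=\phi(s)$ as well.

The hypotheses of Lemma~\ref{L:local} also hold for $\phi$ as a map between the opposite algebras. Hence $a\mapsto\phi(ba)$ is a polynomial of degree at most $d$ when the right annihilator of $b$ is full. As before, $\phi(b)E=\phi(b)$ for these $b$, and $\phi(s)E=\phi(s)$ for $s\in\cA\cT\cA$. Since $as_j$ and $s_ja$ belong to $\cA\cT\cA$, we obtain
\[
\phi(a)E=E\phi(a)E=E\phi(a)\qquad(a\in\cA).
\]
Thus $E$ is an idempotent commuting with the range of $\phi$. The maps $P=\phi(\cdot)E$ and $\phi_0=\phi(\cdot)(1-E)$ are multiplicative and orthogonal, and $\phi_0$ is degenerate. Moreover, $P=\sum_j\lambda_jF_{s_j}$ is a continuous polynomial of degree at most $d$.

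To put $P$ in the form \eqref{E:poly}, split each of its real multilinear components into linear and conjugate-linear parts in every variable. This gives $P=\sum P_{p,q}$ with $P_{p,q}(a)=\theta_{p,q}(a^{\ot p}\ot\bar a^{\ot q})$, where the $\theta_{p,q}$ are bounded linear maps. Compare coefficients in the identity $P(\lambda a)P(\mu b)=P(\lambda\mu ab)$, $\lambda,\mu\in\C$. It follows that the $P_{p,q}$ are multiplicative and pairwise orthogonal. By linearity and continuity, so are the $\theta_{p,q}$ on $S^{p,q}(\cA)$.

If $\phi=P'+\phi_0'$ is another such decomposition, then the polynomial $P-P'$ vanishes on $\cA\cT\cA$. Enlarge $d$ if necessary, and apply \eqref{E:interp} to $x\mapsto(P-P')(xa)$. This gives $P(a)=P'(a)$ for every $a$.

Finally, let $v_1,v_2$ be isometries with $v_2^*v_1=0$. Then $v_1$ is a full zero divisor, so $\phi_0(1)=\phi_0(v_1^*)\phi_0(v_1)=0$ and $\phi_0=0$.
\end{proof}

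\begin{proof}[Proof of Theorem~\ref{T:cont}]
Clearly (ii) implies (iii). If $\varrho:\cA\to M_n(\C)$ is a unital representation, then $a\mapsto|\det\varrho(a)|^{1/(2n)}$ is continuous and multiplicative. It is not a polynomial, since it equals $\sqrt j$ at each positive integer $j$. So (iii) implies (i).

Assume (i), and let $\phi$ be multiplicative and continuous on commutative $C^*$-subalgebras. Then (b) holds. We show that no maximal ideal $J$ contains $I_1$. Take $h$ as in Lemma~\ref{L:glimm} for $J$, and identify $C^*(1,h)$ with $C[0,1]$. The closed span $\cC$ of $\phi(C[0,1])$ is a commutative unital Banach algebra.

Let $\omega$ be a character of $\cC$, and let $\chi=\omega\circ\phi$ on $C[0,1]$. We claim that $\chi(b)\ne0$ for some $b$ which vanishes on a nonempty open interval. The functional $f\mapsto\log|\chi(e^f)|$ is additive and continuous on the real functions. So it is given by a finite real measure $\mu$. By Fubini's theorem, there is $t_0\in(0,1)$ such that the function $f(t)=|t-t_0|$ satisfies $\int|\log f|\,d|\mu|<\infty$. Continuity of $\chi$ and dominated convergence give
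\[
|\chi(f)|=\lim_{\eps\downarrow0}\exp\int\log(f+\eps)\,d\mu=\exp\int\log f\,d\mu>0 .
\]
By continuity again, $b=(f-\eps)_+$ has the required property for small $\eps>0$.

Thus no character of $\cC$ annihilates all the elements $\phi(b)$ with $b$ vanishing on an interval. So $1=\sum_{l=1}^n\phi(b_l)c_l$ for some such functions $b_l$ and some $c_l\in\cC$. Then
\[
\phi(a)=\sum_lF_{b_l}(a)c_l\qquad(a\in\cA),
\]
and hence $I_1\supset I_{b_1}\cap\dots\cap I_{b_n}$. Each $b_l$ is annihilated by a nonzero function in $C[0,1]$, and such a function is not in $J$. By Lemma~\ref{L:local}, none of the ideals $I_{b_l}$ lies in $J$. As $J$ is prime, neither does their intersection.

We conclude that $I_1=\cA$. By Lemma~\ref{L:degree}, $\phi$ is a polynomial of degree at most $d$. In the notation of the preceding proof, \eqref{E:interp} now gives $E=\phi(1)$. Therefore $\phi=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spec}]
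(i) Here $d=1$. Let $\cT$ be the set of all positive full zero divisors, and let $J$ be a maximal ideal. Since $\cA/J\ne\C$, some self-adjoint element of $\cA$ has at least two spectral points modulo $J$. So there are orthogonal positive elements $g,g_{1,1}\notin J$, and the construction \eqref{E:bl} gives an element of $\cT$ outside $J$. Thus Lemma~\ref{L:interp} applies. Lemma~\ref{L:local} applies too, as in case (c) it needs no assumption on $\cA$.

We can now define $E$ as in the proof of Theorem~\ref{T:split}, where the boundedness condition on $\cT$ served only to make $P$ continuous. We obtain an orthogonal decomposition $\phi=\theta+\phi_0$ into multiplicative maps, with $\phi_0$ degenerate and $\theta=\phi(\cdot)E$ a polynomial of degree at most $1$. Since $\theta(0)=0$, the map $\theta$ is additive.

If $\cA$ has no finite-dimensional representations, we take the decomposition from Theorem~\ref{T:split}. Then $\theta$ is also continuous, and hence real linear. We have
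\[
(\phi(i)+i)(\phi(i)-i)E=\theta(-1)+E=0,
\]
and $\phi(i)+i$ is invertible because $\sigma(\phi(i))=\{i\}$. So $\theta(i)=iE$, and $\theta$ is complex linear.

(ii) A properly infinite algebra has no finite-dimensional representations, so $\phi=\theta$ is linear by Theorem~\ref{T:split} and part (i).

Suppose that $\cA$ is not properly infinite. By \cite[Corollary 3.15]{KR}, it has a proper closed ideal $J$ such that $\cA/J$ is finite. One-sided invertible elements of $\cA/J$ are then invertible. Put $\kappa(a)=1$ if $a+J$ is invertible, and $\kappa(a)=0$ otherwise. Then $\kappa$ is multiplicative, and
\[
\phi(a)=(a,\kappa(a)a)\in\cA\oplus\cA
\]
is multiplicative and spectrum preserving. If $\cA\ne\C$, there is $a\ne0$ with $\kappa(a)=0$. It is a sum of two invertible elements, so $\phi$ is not additive. For $\cA=\C$ use the example \eqref{E:example} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:speccont}]
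Let $\theta$ and $N$ be as in the statement, and denote the right-hand side of \eqref{E:log} by $\psi(a)$. Since $t|\log t|^k\le k!\max(1,t^2)$ for $t>0$, and $\sum_k\|N^k\|<\infty$, the series converges uniformly on bounded sets. So $\psi$ is continuous.

The map $N\theta(\cdot)$ vanishes on the closed ideal generated by the commutators. The quotient by this ideal is commutative, and there a pointwise computation gives
\[
\ell_k(ab)=\sum_{j=0}^k\binom kj\ell_j(a)\ell_{k-j}(b).
\]
For $k=0$ this identity holds in $\cA$ itself. Multiplying the two series, we get $\psi(ab)=\psi(a)\psi(b)$. Finally, $\psi(a)-\theta(a)=Nw$ with $w$ in the closed algebra generated by $N$ and $\theta(\cA)$. The element $Nw$ is quasinilpotent and commutes with $\theta(a)$. Therefore $\sigma(\psi(a))=\sigma(\theta(a))\subset\sigma(a)$.

\smallskip
Conversely, let $\phi$ be continuous, multiplicative and spectrum non-increasing. Continuous homomorphisms of Banach--Lie groups are real analytic \cite[Chapter III, \S8]{Bou}. So there is a bounded real linear Lie homomorphism $L:\cA\to\cB$ with $\phi(e^a)=e^{L(a)}$. It determines $\phi$ on the group $G$ generated by the exponentials. Define bounded complex linear maps $\theta,\eta:\cA\to\cB$ by
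\[
\theta(h)=-iL(ih),\qquad\eta(h)=L(h)\qquad(h=h^*).
\]

Fix a self-adjoint $h$, and identify $C^*(1,h)$ with $C(X)$, where $X=\sigma(h)$. Let $\cC$ be a maximal commutative subalgebra of $\cB$ containing $\phi(C(X))$. It contains $L(C(X))$, and spectra in $\cC$ and in $\cB$ agree. Let $\omega$ be a character of $\cC$ and put $\Lambda=\omega\circ L$ on $C(X)$. Then $e^{t\Lambda(f)}\in e^{tf(X)}$ for all real $t$. Taking $t$ small, we see that $\Lambda(f)\in f(X)$.

For real $f$ and $g$, it follows that $\Lambda(f)$ is real, that $\Lambda(ig)$ is purely imaginary, and that there is a single point $x\in X$ with $\Lambda(f)=f(x)$ and $\Lambda(ig)=ig(x)$. Put $x_0=\Lambda(h)$. Choosing $f=h$ gives $\Lambda(ig)=ig(x_0)$ for all real $g$. Choosing $g=h$ then gives $\Lambda(f)=f(x_0)$ for all real $f$. By continuity, $\omega(\phi(u))=u(x_0)$ for every $u\ge0$ in $C(X)$.

This has two consequences. First, $\theta(1)-1$ and $N=\eta(1)-1$ are quasinilpotent. Since $e^{2\pi i\theta(1)}=\phi(1)=1$, we get $\theta(1)=1$. Second, $\phi(u)+\phi(1-u)$ is invertible whenever $u\in C(X)$ and $0\le u\le1$.

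Let $f,g\in C(X)$ have disjoint supports, and choose such a $u$ with $fu=0$ and $g(1-u)=0$. Differentiating $\phi(e^{tf})\phi(u)=\phi(u)$ gives $L(f)\phi(u)=0$. Likewise $L(g)\phi(1-u)=0$. As $\cC$ is commutative, it follows that $L(f)L(g)=0$. By approximation this holds whenever $fg=0$. Passing to real and imaginary parts, we see that $fg=0$ implies
\[
\theta(f)\theta(g)=\eta(f)\theta(g)=0 .
\]
By \cite{ABEV}, a bounded bilinear map $\beta$ on a $C^*$-algebra which vanishes on all pairs with zero product satisfies $\beta(ab,c)=\beta(a,bc)$. Applying this on $C(X)$, we obtain
\[
\theta(h)^2=\theta(h^2),\qquad L(h)=\eta(h)=(1+N)\theta(h).
\]

These identities hold for every self-adjoint $h$, so $\theta$ is a Jordan homomorphism. It agrees with $L$ on the skew-adjoint elements, so it is also a Lie homomorphism. Hence it is multiplicative. The element $N=L(1)-1$ commutes with $L(\cA)$, and hence with $\theta(\cA)$. For self-adjoint $h,k$ the commutator $[h,k]$ is skew-adjoint, and so
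\[
(1+N)^2\theta([h,k])=[L(h),L(k)]=L([h,k])=\theta([h,k]).
\]
As $2+N$ is invertible, $N\theta([h,k])=0$. Thus $\theta$ and $N$ have all the stated properties.

Let $\psi$ be the map which they define. For self-adjoint $h$ we have
\[
\psi(e^{ih})=e^{i\theta(h)}=\phi(e^{ih}),\qquad\psi(e^h)=e^{(1+N)\theta(h)}=\phi(e^h).
\]
So $\phi$ and $\psi$ have the same Lie homomorphism, and $\delta=\phi-\psi$ vanishes on the closure $\overline G$ of $G$ in $\cA$. This closure contains every nilpotent element and every element with positive real part. Indeed, adding any $\eps>0$ to such an element moves its spectrum into the open right half-plane.

It remains to prove that $\delta(a)=0$ for an arbitrary $a$. Let $h$ be the real part of $a$, and let $f,f',c,c'\in C^*(1,h)$ be positive, with $cf=f$ and $c'f'=f'$. Since $f\ell_k(c)=0$ for $k\ge1$, we have $\theta(f)\psi(c)=\theta(f)$. Similarly $\psi(c')\theta(f')=\theta(f')$. Also $\delta(cxc')=\psi(c)\delta(x)\psi(c')$ for all $x$, because $c,c'\in\overline G$. Therefore
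\begin{equation}\label{E:cut}
cxc'\in\overline G\quad\Longrightarrow\quad\theta(f)\delta(x)\theta(f')=0 .
\end{equation}

Let $\eps>0$. Take a continuous partition of unity $f_-+f_0+f_+=1$ on $\R$ with supports in $(-\infty,-\eps]$, $[-2\eps,2\eps]$ and $[\eps,\infty)$ respectively, and regard these functions as functions of $h$. For the pairs $(f_+,f_-)$ and $(f_-,f_+)$ we can choose $c,c'$ with $c'c=0$. Then $cac'$ is nilpotent, so
\[
\theta(f_+)\delta(a)\theta(f_-)=\theta(f_-)\delta(a)\theta(f_+)=0 .
\]
Next, let $c\ge0$ equal $1$ on $[-2\eps,\infty)$ and $0$ on $(-\infty,-3\eps]$. Then $c(a+3\eps)c$ has positive real part. By \eqref{E:cut}, $\theta(f_i)\delta(a+3\eps)\theta(f_j)=0$ for $i,j\in\{0,+\}$. In the same way $\theta(f_i)\delta(a-3\eps)\theta(f_j)=0$ for $i,j\in\{0,-\}$, since $\overline G=-\overline G$. Summing the nine terms of $\delta(a)=\sum_{i,j}\theta(f_i)\delta(a)\theta(f_j)$, we obtain
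\[
\|\delta(a)\|\le7\|\theta\|^2\max_\pm\|\delta(a)-\delta(a\pm3\eps)\| .
\]
Letting $\eps\downarrow0$ gives $\delta(a)=0$. This proves \eqref{E:log}.

\smallskip
If $\cA$ has no characters, the closed ideal generated by its commutators is $\cA$. Then $N=N\theta(1)=0$, and $\phi=\theta$ is linear. If $\cA$ has a character $\chi$, then
\begin{equation}\label{E:example}
a\longmapsto a\oplus
\begin{bmatrix}
\chi(a)&\chi(a)\log|\chi(a)|\\
0&\chi(a)
\end{bmatrix}\in\cA\oplus M_2(\C),
\end{equation}
with $0\log0=0$, is a continuous spectrum preserving multiplicative map which is not additive.
\end{proof}

\end{document}
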